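\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\def\R{\mathbb R}\def\ZZ{\mathbb Z}\def\Z{\mathcal Z}\def\RR{\mathcal R}
\def\B{\mathcal B}\def\D{\mathcal D}\def\DZ{\mathcal D_{\mathcal Z}}
\def\A{\mathcal A}\def\C{\mathcal C}\def\F{\mathcal F}\def\one{\mathbf 1}
\def\BMO{\operatorname{BMO}_{\mathcal Z}}\def\CMO{\operatorname{CMO}_{\mathcal Z}}
\def\eps{\varepsilon}\def\la{\langle}\def\ra{\rangle}

\title[$T1$ theorems with paraproducts]{Bounded and compact $T1$ theorems with paraproducts for singular integrals associated with Zygmund dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

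\begin{document}

\begin{abstract}
We prove $T1$ theorems for singular integrals associated with Zygmund dilations on $\R^3$, without assuming that the paraproducts vanish. Let $T_1$ be the partial adjoint of $T$. If $T$ and $T^*$ satisfy a testing condition on Zygmund rectangles, and $T1$, $T^*1$, $T_11$, $T_1^*1$ lie in the Zygmund product BMO space, then $T$ is bounded on $L^p(w)$ for all $p\in(1,\infty)$ and all strong $A_p$ weights. The vanishing versions of these conditions give compactness. When the kernel has the critical decay, all Zygmund $A_p$ weights are allowed, whatever the H\"older exponent. We also prove converses, which characterize the simultaneous boundedness and the simultaneous compactness of $T$ and $T_1$. A paraproduct free operator is compact exactly when its normalized matrix coefficients on Zygmund rectangles vanish at infinity. The main new ingredient is an estimate for the partial paraproducts.
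\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
The $T1$ theorem of David and Journ\'e \cite{DJ} decides whether a singular integral is bounded on $L^2$ by testing it on very few functions. Journ\'e \cite{J} extended it to product spaces, and Martikainen \cite{Mar} gave a dyadic treatment. In that setting the partial adjoint $T_1$ enters, and the $T1$ conditions describe the simultaneous boundedness of $T$ and $T_1$. The corresponding theory of compactness began with Villarroya \cite{Vil}. His extra decay assumptions on the kernel were removed in \cite{MS}; see also \cite{BLOT}. A bi-parameter compact $T1$ theorem is due to Cao, Yabuta and Yang \cite{CYY}, and Stockdale and Waters \cite{StW} refined it to a characterization.

This paper concerns the Zygmund dilations
\[
(x_1,x_2,x_3)\mapsto(sx_1,tx_2,stx_3),\qquad s,t>0.
\]
Convolution operators adapted to them were studied in \cite{NW,RS,FP,HLLT}. Hyt\"onen, Li, Martikainen and Vuorinen \cite{HLMV} built a multiresolution analysis and proved a weighted $T1$ theorem for \emph{paraproduct free} operators. They also showed that the Zygmund weights $A_{p,\Z}$ of \cite{FP} cannot all be allowed when the decay exponent $\theta$ of the kernel is less than $1$. The full Zygmund paraproducts were bounded in \cite{ALM}, but the partial ones were not. Foster, Li and Martikainen \cite{FLM} recently proved a complete $T1$ theorem for bi-parameter flag singular integrals. They record the Zygmund case as open and name the partial paraproducts as the main obstacle.

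The closest earlier result is the compact $T1$ theorem of Cao, Chen, Li, Liao, Yabuta and Zhang \cite[Theorem 1.1]{CCL}. It applies to paraproduct free operators whose kernel bounds and diagonal coefficients carry additional vanishing factors. It gives compactness on $L^p(w)$ for the strong weights $A_{p,\RR}$. It allows $w\in A_{p,\Z}$ if $\theta=1$, up to a logarithm, and the kernel is Lipschitz in the first variable. Its conditions are only shown to be sufficient.

We keep the basic kernel estimates of \cite{CCL} and drop the vanishing factors, the cancellation condition and the Lipschitz assumption. We call the resulting operators $(\theta,\delta)$-ZSIOs (cf.\ Definition \ref{def:Z}); here $\delta\in(0,1]$ is an arbitrary H\"older exponent. The basis $\B=\RR$ of all rectangles is always called \emph{admissible} for $T$. The basis $\B=\Z$ of Zygmund rectangles is called \emph{admissible} if $T$ is a $(\theta,\delta)$-ZSIO for every $\theta<1$. This covers $\theta=1$ with any logarithmic loss. Below, $\DZ$ is the countable set of dyadic Zygmund rectangles, $c_0=c_0(\DZ)$, and $J\dotplus n$ is the translate of $J$ by $n_i$ side lengths in the $i$th direction. The remaining terms are defined in Section \ref{sec:def}.

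\begin{theorem}\label{thm:cpt}
Let $T$ be a ZSIO and let $\B$ be admissible for $T$. Consider the conditions
\begin{enumerate}
\item[(C1)] the sequence $|J|^{-1/2}\big(\|T\one_J\|_{2}+\|T^*\one_J\|_{2}\big)$, $J\in\DZ$, belongs to $c_0$;
\item[(C2)] $T1,\,T^*1\in\CMO$;
\item[(C3)] $T_11,\,T_1^*1\in\CMO$.
\end{enumerate}
Then:
\begin{enumerate}
\item[(a)] If {\rm(C1)--(C3)} hold, $T$ is compact on $L^p(w)$ for all $p\in(1,\infty)$ and $w\in A_{p,\B}$.
\item[(b)] If $T$ is compact on $L^2$, then {\rm(C1)} and {\rm(C2)} hold. Hence $T$ and $T_1$ are both compact on $L^2$ if and only if both satisfy {\rm(C1)} and {\rm(C2)}.
\item[(c)] If $T$ is paraproduct free, it is compact on $L^2$ if and only if
\begin{equation}\label{WC}
\big(|J|^{-1}\la T\one_{J\dotplus n},\one_J\ra\big)_{J\in\DZ}\in c_0\quad\text{for every }n\in\ZZ^3.
\end{equation}
In that case the conclusion of {\rm(a)} holds.
\end{enumerate}
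\end{theorem}

We call $T$ \emph{weakly compact} if \eqref{WC} holds. Part (c) already contains \cite[Theorem 1.1]{CCL}; see Lemma \ref{lem:compare}. With paraproducts present, boundedness has to be established too.

\begin{theorem}\label{thm:bdd}
Let $T$ be a ZSIO and let $\B$ be admissible for $T$. Consider the conditions
\begin{enumerate}
\item[(B1)] $\|\one_JT\one_J\|_{2}+\|\one_JT^*\one_J\|_{2}\lesssim|J|^{1/2}$ for all $J\in\DZ$;
\item[(B2)] $T1,\,T^*1\in\BMO$;
\item[(B3)] $T_11,\,T_1^*1\in\BMO$.
\end{enumerate}
Then:
\begin{enumerate}
\item[(a)] If {\rm(B1)--(B3)} hold, or if $T$ is paraproduct free and weakly bounded, then $T$ is bounded on $L^p(w)$ for all $p\in(1,\infty)$ and $w\in A_{p,\B}$.
\item[(b)] If $T$ is bounded on $L^2$, then {\rm(B1)} and {\rm(B2)} hold. Hence $T$ and $T_1$ are both bounded on $L^2$ if and only if both satisfy {\rm(B1)} and {\rm(B2)}.
\end{enumerate}
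\end{theorem}

Three points delimit the scope. As in \cite{J,StW}, the conditions on $T_1$ are not claimed to be necessary for $T$ alone. As in \cite{CCL}, our partial kernel estimates are tested against bounded functions. This is essential when paraproducts are present, and in that case we claim nothing if only indicators are tested, as in \cite{ALM}. Finally, we do not treat the bilinear operators of \cite{CCL}.

\subsection{Proof strategy}
The sufficiency statements are the combination of the next two results.

\begin{theorem}\label{thm:rep}
A ZSIO admits a dyadic representation (cf.\ Definition {\rm\ref{def:rep}}) if it satisfies {\rm(B1)--(B3)}, or if it is paraproduct free and weakly bounded. The representation is compact if the operator satisfies {\rm(C1)--(C3)}, or if it is paraproduct free and weakly compact.
\end{theorem}

\begin{theorem}\label{thm:model}
Let $T$ be a weakly bounded ZSIO which admits a dyadic representation, and let $\B$ be admissible. Then $T$ is bounded on $L^p(w)$ for all $p\in(1,\infty)$ and $w\in A_{p,\B}$. It is compact on these spaces if the representation is compact.
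\end{theorem}

We use the resolution of operators from \cite{HLMV}, but in one fixed grid, in the manner of Figiel \cite{Fig}. The difficult terms are paraproducts in $x_1$ and shifts in $(x_2,x_3)$. In the bi-parameter theory one fixes $J_2\times J_3$ and uses a Carleson condition in $J_1$. This is useless here, since $J_2\times J_3$ determines the length of $J_1$. We instead separate the cancellation in $x_2$ from that in $x_3$, and use Carleson conditions along the families where $\ell(J_2)$, respectively $\ell(J_3)$, is constant. Off the diagonal these conditions follow from the kernel estimates alone (Lemma \ref{lem:B}). On the diagonal they follow from (B1) and (B2). For the weights we interpolate unweighted almost orthogonality against single-scale weighted bounds, a method that goes back to \cite{DR}. No condition on $\delta$ then arises.

The necessity statements come from an exact localization formula.

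\begin{theorem}\label{thm:loc}
Let $T$ be a ZSIO satisfying {\rm(B1)}. There is a bounded operator $V$ on $L^2$ such that
\[
\la T1,h_J\ra=\la(T-V)\one_\Omega,h_J\ra
\]
whenever $\Omega$ is a finite union of dyadic rectangles and $J\in\DZ$ is contained in $\Omega$. If {\rm(C1)} holds, then $V$ is compact.
\end{theorem}

Sections \ref{sec:pre} and \ref{sec:def} fix the notation and the definitions, and Section \ref{sec:aux} collects the kernel and orthogonality estimates. Theorems \ref{thm:rep} and \ref{thm:model} are proved in Sections \ref{sec:rep} and \ref{sec:model}. In Section \ref{sec:nec} we prove Theorem \ref{thm:loc} and deduce Theorems \ref{thm:cpt} and \ref{thm:bdd}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
\begin{itemize}
\item We write $x=(x_1,x')$, $J=J_1\times J'$ and $n=(n_1,n')$, where the prime refers to the variables $2,3$. Also $z=x-y$, $N_i=1+|n_i|$ and $N=\max_iN_i$. On $\ZZ^d$, $|\cdot|$ is the maximum norm.
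\item The pairing $\la f,g\ra=\int fg$ is bilinear, and $\la f\ra_E$ is an average. For an interval $L$ and $f$ on $\R^3$, $\la f\ra_L$ is the average in $x_1$.
\item We use the standard dyadic grid. \emph{Step functions} are finite linear combinations of indicators of dyadic rectangles. The $m$th ancestor of an interval $L$ is $L^{(m)}$.
\item $\Z$ consists of the rectangles with $\ell(J_3)=\ell(J_1)\ell(J_2)$. The one-parameter grid $\D_t$ consists of the planar dyadic rectangles with $\ell(R_3)=t\,\ell(R_2)$. Thus $\DZ=\{L\times R:R\in\D_{|L|}\}$.
\item $J\in\DZ$ has \emph{scale} $s(J)=(a,b)$ if $\ell(J_1)=2^a$ and $\ell(J_2)=2^b$. We set $\A^i_j=\{J\in\DZ:\ell(J_i)=2^j\}$.
\item For $u$ on $\R^d$ and a rectangle $R\subset\R^d$, put $u^n=u(\cdot-n)$ and $u_R=|R|^{-1/2}u\circ A_R^{-1}$. Here $A_R$ is the coordinatewise increasing affine map of $[0,1)^d$ onto $R$.
\item $\tau^i_y$ replaces $x_i$ by $x_i+y$, and $\mu(t)=\min\{t,1/t\}$.
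\item $\eps$ is a small positive exponent, which may be decreased finitely many times.
\end{itemize}

\subsection{Haar functions}
Let $\chi$ be the indicator of $[0,1)^d$. On $\R$ let $h=\one_{[0,1/2)}-\one_{[1/2,1)}$. On $\R^2$, $h$ and $\tilde h$ stand for any of $h\otimes h$, $h\otimes\chi$, $\chi\otimes h$, and sums over these choices are suppressed. The functions $h_J=h_{J_1}\otimes h_{J'}$, $J\in\DZ$, form an orthonormal basis of $L^2(\R^3)$ \cite{HLMV}. We write $f^L=\int fh_L\,dx_1$.

Let $\Delta_s$ and $P^i_j$ be the orthogonal projections onto the span of the $h_J$ with $s(J)=s$ and with $J\in\A^i_j$, respectively. For $i=1,2$, let $\Theta^i_j$ be the Haar projection in the variable $x_i$ alone onto the intervals of length $2^j$. Let $\Theta^3_j=P^3_j$.

A compactly supported function is \emph{elementary} if it is constant on dyadic cubes of side $1/2$. For elementary $\xi$ and $I,J\in\DZ$,
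\begin{equation}\label{van}
\la h_I,\xi_J\ra=0\quad\text{if }\ell(I_1)<\ell(J_1)\text{ or }\ell(I_3)<\ell(J_3).
\end{equation}
If $\ell(I_1)<\ell(J_1)$, integrate in $x_1$. Otherwise both sides of $I'$ are shorter than those of $J'$, and we integrate in $x'$. Hence, for $i=1,2,3$,
\begin{equation}\label{Theta}
\begin{aligned}
&\la\Theta^i_jf,\xi_J\ra=0\text{ if }2^j<\ell(J_i),\\
&\Theta^i_jf\text{ is constant in $x_i$ on dyadic intervals of length }2^{j-1}.
\end{aligned}
\end{equation}

\subsection{Weights and maximal operators}
For $\B\in\{\RR,\Z\}$, $M_\B$ is the maximal operator over $\B$, and $w\in A_{p,\B}$ means $\sup_{J\in\B}\la w\ra_J\la w^{1-p'}\ra_J^{p-1}<\infty$. Note that $A_{p,\RR}\subset A_{p,\Z}$. We use the following known facts, where $1<p<\infty$ and $w\in A_{p,\B}$.
\begin{enumerate}
\item[(W1)] $M_\B$ is bounded on $L^p(w)$ (\cite{FP} for $\B=\Z$).
\item[(W2)] The weights $w(\cdot,x_2,x_3)$ and $w(x_1,\cdot,x_3)$ are in $A_p(\R)$, and $\la w\ra_L$ is in $A_p$ with respect to $\D_{|L|}$, all uniformly (\cite[Section 2]{HLMV} and the symmetry in $x_1,x_2$).
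\item[(W3)] $w$ and $w^{1-p'}$ satisfy reverse H\"older inequalities on $\B$ (see \cite[Section 6.3]{CCL}). Thus $w^r\in A_{p,\B}$ and $w\in A_{p/r,\B}$ for $r>1$ close to $1$.
\item[(W4)] An operator bounded on $L^2(v)$ for all $v\in A_{2,\B}$, with norm controlled by the characteristic of $v$, is bounded on $L^p(w)$ \cite[Theorem 3.9]{CMP}.
\item[(W5)] If $\frac1p=\frac{1-\eta}{p_0}+\frac\eta{p_1}$ and $w^{1/p}=w_0^{(1-\eta)/p_0}w_1^{\eta/p_1}$ with $0<\eta<1$, then operator norms satisfy $\|U\|_{L^p(w)}\le\|U\|_{L^{p_0}(w_0)}^{1-\eta}\|U\|^\eta_{L^{p_1}(w_1)}$ \cite{SW}.
\end{enumerate}
Let $M_1$ be the Hardy--Littlewood maximal operator in $x_1$, and $M$ the maximal operator over rectangles with $\ell(J_3)\le\ell(J_1)\ell(J_2)$. Since $M\lesssim M_1M_\Z$, both are bounded on $L^p(w)$ for $w\in A_{p,\Z}$.

Let $w\in A_{2,\Z}$. By (W2), two applications of the one-parameter weighted dyadic square function estimate give
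\begin{equation}\label{LP}
\|f\|^2_{L^2(w)}\simeq\sum_{J\in\DZ}|\la f,h_J\ra|^2\la w\ra_J .
\end{equation}
Consequently each of the families $(\Delta_s)_s$, $(P^i_j)_j$, $(\Theta^i_j)_j$ satisfies
\begin{equation}\label{res}
\sum_j\|P_jf\|^2_{L^2(w)}\simeq\|f\|^2_{L^2(w)}.
\end{equation}
For $\Theta^2_j$ one uses the one-dimensional estimate directly. We call these families \emph{resolutions}.

\subsection{Carleson sequences}
For $\A\subset\DZ$ and $\beta=(\beta_J)_{J\in\DZ}$ let
\[
\|\beta\|_\A^2=\sup_\Omega\frac1{|\Omega|}\sum_{J\in\A,\,J\subset\Omega}|\beta_J|^2|J|,\qquad
\|\beta\|_\C=\|\beta\|_{\DZ},\qquad\|\beta\|_{\C_i}=\sup_j\|\beta\|_{\A^i_j}.
\]
Here $\Omega$ runs over finite unions of dyadic rectangles; all sets of finite measure give the same supremum. For $i=1,2$ the members of $\A^i_j$ are nested or disjoint, so it suffices to take $\Omega\in\A^i_j$. The space $\C^0$ consists of those $\beta\in\C$ for which $\|\beta\one_{\F^c}\|_\C\to0$ as the finite set $\F$ increases to $\DZ$. We define $\C^0_i$ likewise. We shall use an obvious fact about series of nonnegative terms:
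\begin{equation}\label{tail}
\Big(\sum_J\rho(I,J)\Big)_{I\in\DZ}\in c_0\quad\Longrightarrow\quad\lim_{\F\uparrow\DZ}\ \sup_I\sum_{J\notin\F}\rho(I,J)=0 .
\end{equation}

The next two inequalities are standard:
\begin{align}
\sum_{J\in\A}|\beta_J|^2\la|f|\ra_J^2|J|&\lesssim\|\beta\|_\A^2\|f\|_2^2,\label{emb1}\\
\sum_{J\in\A}|\beta_J||\gamma_J||J|&\lesssim\|\beta\|_\A\int\Big(\sum_{J\in\A}|\gamma_J|^2\one_J\Big)^{1/2}.\label{emb2}
\end{align}
The first follows by integrating over the level sets of $M_\RR f$. For the second, let $G$ be the integrand and $\Omega_k=\{G>2^k\}$. The rectangles with $|J\cap\Omega_k|>|J|/2\ge|J\cap\Omega_{k+1}|$ lie in $\{M_\RR\one_{\Omega_k}>1/2\}$ and satisfy $\sum|\gamma_J|^2|J|\lesssim4^k|\Omega_k|$. Apply the Cauchy--Schwarz inequality to them and sum in $k$.

For a dyadic interval $Q$ and $m\ge0$ put
\[
\|\alpha_L\|_{Q,m}=\Big(2^{-m}\sum_{L:\,L^{(m)}=Q}|\alpha_L|^2\Big)^{1/2}.
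\]
A sequence $(\alpha_J)_{J\in\DZ}$ is \emph{porous} if, for some $A,\eps>0$, we have $\|\alpha_{L\times R}\|_{Q,m}\le A2^{-\eps m}$ for all $Q$, $m$ and $R\in\D_{2^{-m}|Q|}$. This property is unchanged by the translations $J\mapsto J\dotplus(0,\nu)$, $\nu\in\ZZ^2$.

\begin{lemma}\label{lem:porous}
If $\alpha$ is porous, then $\|\alpha\|^2_{\C_i}\le\sum_{m\ge0}\min\{A2^{-\eps m},\|\alpha\|_\infty\}^2$ for $i=2,3$. In particular, $\alpha\in\C_2^0\cap\C^0_3$ if also $\alpha\in c_0$.
\end{lemma}

\begin{proof}
Fix $j$ and $x'$. For each dyadic $t$ exactly one $R=R(t,x')\in\D_t$ contains $x'$ and has $\ell(R_i)=2^j$. Let $Q$ run over the maximal dyadic intervals of the slice $\Omega_{x'}=\{x_1:(x_1,x')\in\Omega\}$. Then
\[
\sum_{J\in\A^i_j,\,J\subset\Omega}|\alpha_J|^2|J|\le\int\sum_Q|Q|\sum_{m\ge0}\|\alpha_{L\times R(2^{-m}|Q|,x')}\|_{Q,m}^2\,dx',
\]
and $\int\sum_Q|Q|\,dx'=|\Omega|$. For the last claim apply the estimate to $\alpha\one_{\F^c}$.
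\end{proof}

\section{Singular integrals associated with Zygmund dilations}\label{sec:def}

An operator $T$ is initially a bilinear form $\la Tf,g\ra$ on step functions. Norms such as $\|T\one_J\|_2$ are defined by duality with step functions. The transpose is $T^*$, and the partial adjoint is given by $\la T_1(f_1\otimes F),g_1\otimes G\ra=\la T(g_1\otimes F),f_1\otimes G\ra$. We call $T$ \emph{weakly bounded} if $|\la T\one_J,\one_J\ra|\lesssim|J|$ for $J\in\DZ$.

Fix $\theta,\delta\in(0,1]$ and put
\[
\omega_\theta(t,z')=\frac{\mu(t|z_2|/|z_3|)^\theta}{|z_2z_3|}.
\]
Let $k(x,y)$ be a kernel defined where all $z_i\neq0$. We say that it is \emph{controlled by} $A(z)$ if $|k|\lesssim A(z)$, and moving one variable $x_i$ or $y_i$ by $r\le|z_i|/2$ changes $k$ by $O((r/|z_i|)^\delta A(z))$.

\begin{definition}\label{def:Z}
$T$ is a \emph{$(\theta,\delta)$-ZSIO} if $X=\la T(f_1\otimes F),g_1\otimes G\ra$ has the following representations, with uniform constants.
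\begin{enumerate}
\item[(K1)] If $f_1g_1=0$ and $FG=0$, then $X=\iint K(x,y)(f_1\otimes F)(y)(g_1\otimes G)(x)$, where $K$ is a fixed kernel controlled by $|z_1|^{-1}\omega_\theta(|z_1|,z')$.
\item[(K2)] Let $R\subset\R^2$ be a dyadic rectangle, let $|F|,|G|\le\one_R$, and let one of $F,G$ equal $\one_R$. There is a kernel $K_{F,G}$ controlled by $|R|/|z_1|$ such that $X=\iint K_{F,G}(x_1,y_1)f_1(y_1)g_1(x_1)$ whenever $f_1g_1=0$.
\item[(K3)] Let $Q$ be a dyadic interval, let $|f_1|,|g_1|\le\one_Q$, and let one of $f_1,g_1$ equal $\one_Q$. There is a kernel $K_{f_1,g_1}$ controlled by $|Q|\,\omega_\theta(|Q|,z')$ such that $X=\iint K_{f_1,g_1}(x',y')F(y')G(x')$ whenever $FG=0$.
\end{enumerate}
\end{definition}

The class is stable under $T\mapsto T^*$ and $T\mapsto T_1$. It grows as $\theta$ decreases, so in the proofs we take $\theta<1$. It contains $T_0\otimes\mathrm{Id}$ for every Calder\'on--Zygmund operator $T_0$ on $\R$. It also contains, with $\theta=1$, every integral operator with a kernel $K\in C_c^\infty(\R^6)$. Even these compact operators fall outside \cite{CCL} unless $\int K(x,y)\,dy\equiv0$.

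\begin{definition}\label{def:pattern}
A \emph{pattern} in dimension $d\in\{1,2\}$ is a quadruple $(\varphi,\psi;u,v)$ of one of the following forms. The \emph{cancellative patterns with offset} $n\in\ZZ^d$ are
\[
(\chi^n,h;\ \chi^n-\chi,h),\qquad(h,\chi^n;\ h,\chi^n-\chi),\qquad(\tilde h^n,h;\ \tilde h^n,h),
\]
where $n\ne0$ in the first two, and $\tilde h=h$ if $d=1$. With $\mathsf e$ denoting the constant function $1$, the \emph{paraproduct patterns} are
\[
\pi_+=(\mathsf e,h;\ \chi,h),\qquad\pi_-=(h,\mathsf e;\ h,\chi);
\]
they have offset $0$. A pattern $\pi=(\varphi,\psi;u,v)$ on $\R^3$ is the entrywise tensor product $\pi_1\otimes\pi'$ of patterns on $\R$ and $\R^2$. Its \emph{coefficients} are
\[
\beta^\pi_J=\la T\varphi_J,\psi_J\ra,\qquad J\in\DZ .
\]
We call $\pi$ a \emph{shift} if both factors are cancellative, and \emph{full} if neither is. It is \emph{of the first kind} if only $\pi_1$ is cancellative, and \emph{of the second kind} if only $\pi'$ is.
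\end{definition}

A factor $\mathsf e$ is interpreted as $\sum_n\chi^n$. The resulting series converge absolutely by Lemma \ref{lem:coef}, in which weak boundedness affects only finitely many terms. The coefficients of the four types of full patterns define the numbers $|J|^{-1/2}\la S1,h_J\ra$ for $S\in\{T,T^*,T_1,T_1^*\}$. We write $S1\in\BMO$ if these sequences are in $\C$, and $S1\in\CMO$ if they are in $\C^0$. We call $T$ \emph{paraproduct free} if $\beta^\pi=0$ whenever $\pi$ is not a shift.

\begin{lemma}\label{lem:compare}
An operator satisfying the hypotheses of \cite[Theorem 1.1]{CCL} is a paraproduct free, weakly compact ZSIO. If its decay factor is $D_1$ or $D_{\log}$, then $\Z$ is admissible.
\end{lemma}

\begin{proof}
In the notation of \cite{CCL}, $D_\theta(z)\simeq\mu(|z_1z_2|/|z_3|)^\theta$, and $D_1\lesssim D_{\log}\lesssim_\theta D_\theta$ for all $\theta<1$. Splitting a bounded function into its mean and a part with mean zero gives (K1)--(K3) with $\delta=\min\{\delta_1,\delta_{2,3}\}$. By linearity, the cancellation condition annihilates every coefficient containing $\mathsf e$.

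Any sequence of distinct $J\in\DZ$ has a subsequence along which, for some $i$, either $\ell(J_i)\to0$, or $\ell(J_i)\to\infty$, or $\ell(J_i)$ is fixed and $J_i$ tends to infinity. For $n=0$, \eqref{WC} then follows from the hypothesis (H3) of \cite{CCL}. For $n\neq0$, rescale $J$ to the unit cube in the relevant kernel representation. The integrand is at most a fixed integrable function (see \eqref{I1} and \eqref{I2}) times the bounded factors $F_1,F_2,F_3$ of \cite{CCL}. Along the subsequence, $F_i\to0$ almost everywhere, and dominated convergence applies.
\end{proof}

\begin{definition}\label{def:rep}
$T$ admits a \emph{dyadic representation} if, for all step functions $f,g$,
\begin{equation}\label{rep}
\la Tf,g\ra=\sum_{a\in\ZZ}\sum_{b\in\ZZ}\la T_{(a,b)}f,g\ra,\qquad
\la T_sf,g\ra=\sum_\pi\sum_{s(J)=s}\beta^\pi_J\la f,u_J\ra\la g,v_J\ra,
\end{equation}
and for some $\eps>0$ the following hold, $n$ being the offset of $\pi$.
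\begin{enumerate}
\item[(R1)] If $\pi$ is a shift, $\|\beta^\pi\|_\infty\lesssim(N_1N_2N_3)^{-1-\eps}$.
\item[(R2)] If $\pi$ is of the first kind, $\|\beta^\pi\|_{\C_1}\lesssim N_1^{-1-\eps}$.
\item[(R3)] If $\pi$ is of the second kind and $n'\ne0$, then $(N_2N_3)^{1+\eps}\beta^\pi$ is porous, uniformly in $\pi$.
\item[(R4)] If $\pi$ is of the second kind and $n'=0$, then $\beta^\pi\in\C_2\cap\C_3$.
\item[(R5)] If $\pi$ is full, $\beta^\pi\in\C$.
\end{enumerate}
The representation is \emph{compact} if in these five cases $\beta^\pi$ also belongs to $c_0$, $\C_1^0$, $c_0$, $\C^0_2\cap\C^0_3$ and $\C^0$, respectively.
\end{definition}

Passing to $T^*$ interchanges $\pi_+$ and $\pi_-$. It permutes the cancellative patterns, up to a translation of $J$ in the cancellative variables, which does not affect (R1)--(R5). So for patterns of the first and second kind we need only consider $\pi_+$.

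\section{Auxiliary results}\label{sec:aux}

\subsection{Some elementary estimates}
Let $0<\theta<1$. For a unit interval $L$, $n\in\ZZ$ and $t>0$,
\begin{equation}\label{I1}
\int_L\int_{L\dotplus n}\frac{\mu(t|z|)^\theta}{|z|}\,dy\,dx\lesssim
\begin{cases}N^{-1}\mu(tN)^\theta,&n\neq0,\\ \min\{1,t\}^\theta,&n=0.\end{cases}
\end{equation}
For $|n|=1$ the left side is at most $\int_0^2\mu(tr)^\theta dr$, and $\mu(tr)\le\mu(t)/\mu(r)$. The other cases are immediate. Apply \eqref{I1} twice, first in a variable with nonzero offset, and use $\mu(t)=\mu(1/t)$. For a unit square $R$, $n'\neq0$ and $t\ge1$ this gives
\begin{equation}\label{I2}
\int_R\int_{R\dotplus n'}\omega_\theta(t,z')\lesssim\frac1{N_2N_3}\min\Big\{1,\frac{tN_2}{N_3},\frac{N_3}{N_2}\Big\}^\theta .
\end{equation}
Next let $S\subset R$ be planar dyadic rectangles with $S_i=R_i$ for one index $i$ and $|R|=2^m|S|$. Integrating first in $y_i$ over $\R$, we get
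\begin{equation}\label{I3}
\sup_{t>0}\int_S\int_{R\setminus S}\omega_\theta(t,z')\lesssim(m+1)|S|.
\end{equation}
In the same way, $\iint\omega_\theta(t,z')|F(y')G(x')|$ is bounded in $t$ for step functions with $FG=0$.

Finally, let $R$ be a dyadic interval or a member of $\D_t$. For a descendant $S$ of $R$ put $d(S)=\min\{|n|:S\dotplus n\not\subset R\}$. Distinguishing whether $d(S)\le2^{m/2}$, we obtain
\begin{equation}\label{I4}
\sum_{S\text{ of generation }m}|S|\,d(S)^{-\eps}\lesssim2^{-\eps m/2}|R|,\qquad0<\eps\le1.
\end{equation}

\subsection{Some kernel estimates}

\begin{lemma}\label{lem:coef}
Let $T$ be a weakly bounded ZSIO. Let $\varphi=\varphi_1\otimes\varphi'$ and $\psi=\psi_1\otimes\psi'$, where each of the four factors is $\chi$ or $h$. Then, for $J\in\DZ$ and $n\in\ZZ^3$,
\begin{equation}\label{size}
|\la T\varphi_{J\dotplus n},\psi_J\ra|\lesssim\frac1{N_1N_2N_3}\min\Big\{1,\frac{N_1N_2}{N_3},\frac{N_3}{N_2}\Big\}^\theta .
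\end{equation}
Suppose that neither $(\varphi_1,\psi_1)$ nor $(\varphi',\psi')$ equals $(\chi,\chi)$. Then for each $\theta'\in[0,\theta)$ there is $\eps>0$ with
\begin{equation}\label{decay}
|\la T\varphi_{J\dotplus n},\psi_J\ra|\lesssim(N_1N_2N_3)^{-1-\eps}\min\Big\{1,\frac{N_1N_2}{N_3}\Big\}^{\theta'} .
\end{equation}
\end{lemma}

\begin{proof}
After a Zygmund dilation, $J$ is a unit cube. Let first $\varphi=\psi=\chi$. If $n'=0$, use weak boundedness or (K2). If $n'\ne0$, use (K3) when $n_1=0$, and (K1) with \eqref{I1} when $n_1\neq0$. Both give the bound $N_1^{-1}\int_{J'}\int_{J'\dotplus n'}\omega_\theta(N_1,z')$, and \eqref{I2} applies. For general $\varphi,\psi$, cut the cubes into Zygmund rectangles with sides $\frac12,\frac12,\frac14$. This changes each $N_i$ by a bounded factor and proves \eqref{size}.

Now assume the cancellation, and let $X=N_1N_2N_3|\la T\varphi_{J\dotplus n},\psi_J\ra|$. If $N_1\ge5$, cut the squares into quarters. Use (K2) for equal quarters and (K1) for distinct ones. In the variable $x_1$ or $y_1$ carrying $h$, subtract the value of the kernel at the centre of the interval. With \eqref{I2} this gives $X\lesssim N_1^{-\delta}$. If $N_2,N_3\ge5$, cut the first intervals into halves and argue in the same way in $x'$ or $y'$, using (K3) and (K1). This gives $X\lesssim\min\{N_2,N_3\}^{-\delta}$. For the remaining $n$, each of these bounds follows from \eqref{size}. Therefore
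\[
X\lesssim\lambda^{-\min\{\delta,\theta\}},\qquad\lambda=\max\Big\{N_1,\min\{N_2,N_3\},\frac{N_3}{N_1N_2},\frac{N_2}{N_3}\Big\}\ge(N_1N_2N_3)^{1/5}.
\]
A weighted geometric mean of this bound and \eqref{size} yields \eqref{decay}.
\end{proof}

For a dyadic interval $L$ and planar step functions $F,G$ define
\[
B_L(F,G)=|L|^{-1/2}\la T(1\otimes F),h_L\otimes G\ra .
\]
Here $1=\sum_n\one_{L\dotplus n}$. The series converges absolutely by the H\"older estimates in (K1) and (K2), so $1$ may equally be read as the limit of $\one_{[-2^k,2^k)}$. The next lemma says that, off the diagonal, $B_L$ is small for most $L$ in any long interval.

\begin{lemma}\label{lem:B}
Let $T$ be a ZSIO. There is $\eps>0$ such that the following hold for all dyadic intervals $Q$, all $m\ge0$ and $t\in\{2^{-m}|Q|,|Q|\}$.
\begin{enumerate}
\item[(i)] If $FG=0$, then $\|B_L(F,G)\|_{Q,m}\lesssim2^{-\eps m}\iint\omega_\eps(t,z')|F(y')G(x')|$.
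\item[(ii)] If $R\in\D_t$ and $(\varphi,\psi;u,v)$ is a planar pattern with offset $n'\ne0$, then
\[
\|B_L(\varphi_R,\psi_R)\|_{Q,m}\lesssim2^{-\eps m}(N_2N_3)^{-1-\eps}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=\frac12\min\{\theta,\delta\}$. Let $g_1$ be a step function with $|g_1|\le\one_Q$ and $\int g_1=0$, and put
\[
k[Q,g_1](x',y')=K_{\one_Q,g_1}(x',y')+\int_{Q^c}\int_QK(x,y)g_1(x_1)\,dx_1\,dy_1 .
\]
We claim that
\begin{equation}\label{kQ}
|k[Q,g_1]|\lesssim|Q|\,\omega_\eta(|Q|,z').
\end{equation}
For the first term this is (K3), and for the part $y_1\in5Q\setminus Q$ it is \eqref{I1}. On $(5Q)^c$ we use $\int g_1=0$ and obtain the bound
\[
|Q|\int_{|Q|}^\infty\Big(\frac{|Q|}r\Big)^\delta\omega_\eta(r,z')\frac{dr}r\le|Q|\,\omega_\eta(|Q|,z')\int_{|Q|}^\infty\Big(\frac{|Q|}r\Big)^{\delta-\eta}\frac{dr}r .
\]
This proves \eqref{kQ}, also for truncations in $y_1$. By dominated convergence, $k[Q,g_1]$ represents $\la T(1\otimes F),g_1\otimes G\ra$ when $FG=0$. In particular $B_L$ has the kernel $k_L=|L|^{-1}k[L,|L|^{1/2}h_L]$, and
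\begin{equation}\label{ksup}
|k_L|\lesssim\omega_\eta(2^{-m}|Q|,z')\qquad\text{if }L^{(m)}=Q.
\end{equation}
Now take $g_1=\sum_{L^{(m)}=Q}\pm|L|^{1/2}h_L$. The kernels $\sum_L\pm|L|k_L$ and $k[Q,g_1]$ represent the same form, so they agree almost everywhere. This holds simultaneously for the finitely many choices of signs. Choosing the signs at each point, for the real and imaginary parts separately, we get from \eqref{kQ} that
\begin{equation}\label{kavg}
2^{-m}\sum_{L^{(m)}=Q}|k_L|\lesssim\omega_\eta(|Q|,z')\quad\text{a.e.}
\end{equation}
For every $r>0$ we have $\mu(2^{-m}|Q|r)\mu(|Q|r)\le\min\{2^{-m},\mu(tr)\}$. Multiplying \eqref{ksup} and \eqref{kavg} therefore gives $\|k_L\|_{Q,m}\lesssim2^{-\eta m/4}\omega_{\eta/4}(t,z')$. Minkowski's inequality proves (i).

By (i), rescaling and \eqref{I2}, the left side of (ii) is $\lesssim2^{-\eps m}(N_2N_3)^{-1}\mu(N_2/N_3)^\eps$. Since $\int_0^\infty\mu(r)^\theta dr/r<\infty$, each $k_L$ is controlled by $|z_2z_3|^{-1}$. As $\varphi$ or $\psi$ has mean zero, the left side is also $\lesssim(N_2N_3)^{-1}\min\{N_2,N_3\}^{-\delta}$. Take the geometric mean and note that $\mu(N_2/N_3)/\min\{N_2,N_3\}=1/\max\{N_2,N_3\}$.
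\end{proof}

\subsection{Almost orthogonality}
An \emph{$i$-difference of length at most $N$} is a function $u=\tau^i_y\xi-\xi$, where $\xi$ is elementary, $\|\xi\|_1\lesssim1$, $2y\in\ZZ$ and $|y|\le N$. It satisfies
\begin{equation}\label{diff}
\la f,u_J\ra=\la\tau^i_{-y\ell(J_i)}f-f,\xi_J\ra .
\end{equation}
The entries $u,v$ of a cancellative pattern on $\R$ are $1$-differences with $|\xi|\le\chi^\nu$, $\nu\in\{0,n_1\}$. In the plane, $h$ is a $2$- or $3$-difference, and
\[
\chi^{n'}-\chi=(\chi^{n'}-\chi^{(0,n_3)})+(\chi^{(0,n_3)}-\chi).
\]
So the entries $u,v$ of a cancellative planar pattern are sums of a $2$-difference and a $3$-difference, with $|\xi|\le\chi^\nu$ for some $\nu\in\{0,n',(0,n_3)\}$.

Fix $0<\kappa\le1/2$. If $f$ is constant in $x_i$ on dyadic intervals of length $\ell$, then
\begin{equation}\label{transl}
\|\tau^i_yf-f\|_2\lesssim\min\{1,|y|/\ell\}^{1/2}\|f\|_2\le(|y|/\ell)^\kappa\|f\|_2 .
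\end{equation}
If $\xi$ is elementary and $J$ runs over the dyadic rectangles with given side lengths, Minkowski's inequality gives
\begin{equation}\label{bessel}
\Big(\sum_J|\la f,\xi_J\ra|^2\Big)^{1/2}\lesssim\|\xi\|_1\|f\|_2 .
\end{equation}

\begin{lemma}\label{lem:orth}
Let $u_1$ be a $1$-difference on $\R$ and $u'$ a $2$- or $3$-difference on $\R^2$, both of length at most $N$, where $N\ge1$.
\begin{enumerate}
\item[(i)] If $F$ is in the closed span of $\{h_S:S\in\D_t,\ \ell(S_2)=2^{b+l}\}$, then
\[
\sum_{R\in\D_t,\,\ell(R_2)=2^b}|\la F,u'_R\ra|^2\lesssim N^{2\kappa}2^{-2\kappa|l|}\|F\|_2^2 .
\]
Hence $\sum_{R\in\D_t}|\la F,u'_R\ra|^2\lesssim N^{2\kappa}\|F\|_2^2$ for every $F\in L^2(\R^2)$.
\item[(ii)] For $s,l\in\ZZ^2$, $\ \sum_{s(J)=s}|\la\Delta_{s+l}f,(u_1\otimes u')_J\ra|^2\lesssim N^{2\kappa}2^{-2\kappa|l|}\|f\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sum in (i) vanishes for $l<0$. For $l\ge0$ use \eqref{diff}--\eqref{bessel}. The second claim follows from Young's inequality.

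In (ii) put $l_3=l_1+l_2$. By \eqref{van} the sum vanishes unless $l_1,l_3\ge0$. The function $u_1\otimes u'$ is both a $1$-difference and an $i$-difference, with $i=2$ or $3$. So \eqref{diff}--\eqref{bessel} give the bound $N^{2\kappa}2^{-2\kappa\max\{l_1,l_i\}}\|f\|_2^2$. Since $l_3\ge l_2\ge-l_1$ and $l_1\ge0$, we have $\max\{l_1,l_i\}\ge\max\{l_1,l_2\}=|l|$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $(P_j)$ and $(\tilde P_j)$ be resolutions with the same index set. Let $U_j$ be operators on $L^2$ with $\|U_jP_{j+l}\|+\|\tilde P_{j+l}U_j\|\le A2^{-\kappa|l|}$. Then $\sum_jU_j$ converges weakly and has norm $\lesssim A$ on $L^2$. If moreover $r>1$, $w^r\in A_{2,\Z}$ and $\sup_j\|U_j\|_{L^2(w^r)}<\infty$, then $\sum_jU_j$ is bounded on $L^2(w)$.
\end{lemma}

\begin{proof}
The operator $\tilde P_{j+k}U_jP_{j+l}$ has norm at most $A2^{-\kappa(|k|+|l|)/2}$ on $L^2$. Under the second hypothesis it is uniformly bounded on $L^2(w^r)$. By (W5) its norm on $L^2(w)$ is then $\lesssim2^{-\kappa'(|k|+|l|)}$ with $\kappa'>0$. Thus
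\[
\sum_j|\la U_jf,g\ra|\lesssim\sum_{k,l}2^{-\kappa'(|k|+|l|)}\sum_j\|P_{j+l}f\|_{L^2(w)}\|\tilde P_{j+k}g\|_{L^2(w^{-1})},
\]
and \eqref{res} finishes the proof. The unweighted case is the same.
\end{proof}

\section{A dyadic representation}\label{sec:rep}

We prove Theorem \ref{thm:rep}. Note that (C1) implies (B1) and \eqref{WC}, and each of these implies weak boundedness, which we assume from now on. Condition (R5) and its compact form restate (B2)--(B3) and (C2)--(C3). For paraproduct free operators (R2)--(R5) are trivial.

\subsection{Dyadic reductions}
Let $E$ and $E_+$ be the conditional expectations for one generation of a one-parameter grid and for the next finer one. For a bilinear form $B$ and step functions $F,G$,
\begin{equation}\label{one}
B(E_+F,E_+G)-B(EF,EG)=\sum_{(\varphi,\psi;u,v)}\sum_RB(\varphi_R,\psi_R)\la F,u_R\ra\la G,v_R\ra,
\end{equation}
where $R$ runs over the given generation, provided the series defining $B(1,h_R)$ and $B(h_R,1)$ converge absolutely. Indeed, with $D=E_+-E$ the left side is $B(EF,DG)+B(DF,EG)+B(DF,DG)$. Expand in Haar functions, and write $\chi^n=(\chi^n-\chi)+\chi$ in the pairings with $F$ and $G$.

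Let $E_a$ average in $x_1$ over dyadic intervals of length $2^a$. Let $E'_{a,b}$ average in $x'$ over the $R\in\D_{2^a}$ with $\ell(R_2)=2^b$. Put
\[
\Lambda_a(f,g)=\la TE_{a-1}f,E_{a-1}g\ra-\la TE_af,E_ag\ra .
\]
We apply \eqref{one} in both groups of variables, which \eqref{decay} permits. For $s=(a,b)$ this gives
\begin{equation}\label{Ts}
\begin{aligned}
\la T_sf,g\ra&=\Lambda_a(E'_{a,b-1}f,E'_{a,b-1}g)-\Lambda_a(E'_{a,b}f,E'_{a,b}g)\\
&=\sum_{\varphi,\psi}\sum_{s(J)=s}\sum_{n}\la T\varphi_{J\dotplus n},\psi_J\ra\la f,\varphi_{J\dotplus n}\ra\la g,\psi_J\ra,
\end{aligned}
\end{equation}
where $\varphi,\psi$ are as in \eqref{decay}.

Both sums in \eqref{rep} telescope, and averages at small scales fix $f$ and $g$. As $b\to+\infty$, \eqref{size} gives $\Lambda_a(E'_{a,b}f,E'_{a,b}g)=O(4^{-b})$. For large $a$, $\la TE_af,E_ag\ra$ is a sum of boundedly many terms $O(4^{-a})\la T\one_{Q\times R},\one_{\tilde Q\times\tilde R}\ra$. Here $|Q|=|\tilde Q|=2^a$, and $R,\tilde R\in\D_t$ are fixed congruent rectangles. Cutting $Q,\tilde Q$ into intervals of length $t$ and using \eqref{size}, we see that these terms are $O(a2^{-a})$. This proves \eqref{rep}.

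\subsection{Shifts and off-diagonal terms}\label{sec:off}
Condition (R1) is \eqref{decay}. If $\pi=\pi_+\otimes(\varphi,\psi;u,v)$, then $\beta^\pi_{L\times R}=B_L(\varphi_R,\psi_R)$. So (R3) is Lemma \ref{lem:B}(ii) with $t=2^{-m}|Q|$.

Any two step functions $\varphi,\psi$ on $\R^3$ are combinations of indicators of small dyadic Zygmund rectangles of a common scale. Hence
\begin{equation}\label{c0}
\text{\eqref{WC}}\quad\Longrightarrow\quad(\la T\varphi_J,\psi_J\ra)_J\in c_0\ \text{ for all step functions }\varphi,\psi .
\end{equation}
Uniformly convergent series of such sequences are in $c_0$ too. This gives the compact forms of (R1) and (R3).

\subsection{Patterns of the first kind}\label{sec:first}
Assume (B1). Let $\pi=(\varphi,\psi;u,v)\otimes\pi_+$, fix $L$, and put $Y(F,G)=\la T(\varphi_L\otimes F),\psi_L\otimes G\ra$. For $R\in\D_{|L|}$ and $k\in\ZZ$ let
\[
H_{R,k}=\sum_{S\in\D_{|L|}:\,S\subset R,\ |S|\ge2^{-k}}Y(1,h_S)h_S .
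\]
Since $Y(1,h_S)=|S|^{1/2}\beta^\pi_{L\times S}$, we must bound $|R|^{-1/2}\|H_{R,k}\|_2$. Write $H_{R,k}=H'+H''$ according to $1=\one_R+\one_{R^c}$. By \eqref{decay}, $|Y(\one_{R^c},h_S)|\lesssim N_1^{-1-\eps}|S|^{1/2}d(S)^{-\eps}$. So \eqref{I4} gives $\|H''\|_2\lesssim N_1^{-1-\eps}|R|^{1/2}$. By duality,
\begin{equation}\label{Hprime}
\|H'\|_1\le2\sup_{|G|\le\one_R}|Y(\one_R,G)|\lesssim N_1^{-1-\delta}|R| .
\end{equation}
For $n_1\ne0$ the last step is (K2). For $n_1=0$ we have $\varphi=\psi=h$, and with $L^\pm$ the halves of $L$,
\[
|L|\,h_L\otimes h_L=\one_L\otimes\one_L-2\,\one_{L^-}\otimes\one_{L^+}-2\,\one_{L^+}\otimes\one_{L^-}.
\]
We use (B1) for the first term and (K2) for the other two.

Thus $\|H_{R,k}\|_1\lesssim N_1^{-1-\eps}|R|$ for all $R$. For fixed $k$ these are the local oscillations of one dyadic martingale. The John--Nirenberg inequality gives $\|H_{R,k}\|_4\lesssim N_1^{-1-\eps}|R|^{1/4}$, and (R2) follows.

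Assume now (C1), and let $L\times R$ leave every finite set. The function $|L|^{1/2}\varphi_L\otimes\one_R$ is a signed sum of four indicators of Zygmund rectangles, so the supremum in \eqref{Hprime} is $o(|R|)$. By \eqref{c0} and dominated convergence, $\|H''\|_2=o(|R|^{1/2})$. Since $\|H\|_2\le\|H\|_1^{1/3}\|H\|_4^{2/3}$, we get $\sup_k\|H_{R,k}\|_2=o(|R|^{1/2})$. By \eqref{tail}, $\beta^\pi\in\C^0_1$.

\subsection{Diagonal terms of the second kind}
Assume (B1) and (B2). For $J=L\times R$ we have $\beta^\pi_J=B_L(\tilde h_R,h_R)$. Define
\[
\gamma_J=\frac{B_L(\one_R,\one_R)}{|R|},\qquad\zeta_J=\Big(\frac1{|R|}\sum_{S\in\D_{|L|},\,S\subset R}|B_L(\one_R,h_S)|^2\Big)^{1/2}.
\]
Expanding over the children of $R$, we see that $B_L(\tilde h_R,h_R)-B_L(\one_R,\tilde h_Rh_R)$ involves only pairs of distinct children. This sequence is porous by Lemma \ref{lem:B}(i) and \eqref{I2}, and it is in $c_0$ under (C1). The product $\tilde h_Rh_R$ is either $\one_R/|R|$ or $|R|^{-1/2}$ times a Haar function on $R$. So $|B_L(\one_R,\tilde h_Rh_R)|\le|\gamma_J|+\zeta_J$. By Lemma \ref{lem:porous}, it remains to show that $\zeta,\gamma\in\C_i$ for $i=2,3$, and that $\zeta,\gamma\in\C^0_i$ under (C1) and (C2).

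\subsubsection*{Step 1: the sequence $\zeta$}
We have
\[
B_L(\one_R,h_S)=|L|^{-1/2}\la T1,h_{L\times S}\ra-\sum_{n':\,S\dotplus n'\not\subset R}B_L(\one_{S\dotplus n'},h_S),
\]
and accordingly $\zeta\le\zeta'+\zeta''$. By Lemma \ref{lem:B}(ii) and \eqref{I4},
\[
\|\zeta''_{L\times R}\|^2_{Q,m}\lesssim2^{-2\eps m}|R|^{-1}\sum_{S\subset R}|S|d(S)^{-2\eps}\lesssim2^{-2\eps m}.
\]
Thus $\zeta''$ is porous. Under (C1) it is in $c_0$, by \eqref{c0} and dominated convergence.

Next, $|\zeta'_J|^2|J|=\sum_{S\subset R}|\la T1,h_{L\times S}\ra|^2$, and each $L\times S$ occurs for at most one $J\in\A^i_j$. Hence $\|\zeta'\|_{\C_i}$ is bounded by the $\C$ norm of the coefficients of $T1$. If $T1\in\CMO$, this estimate reduces the claim $\zeta'\in\C^0_i$ to the case of a single nonzero coefficient. In that case $\zeta'$ is in $c_0$ and has at most one nonzero entry in each $\A^i_j$, so the claim is clear.

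\subsubsection*{Step 2: a local estimate}
Fix $i\in\{2,3\}$ and $I=Q\times I'\in\DZ$. Let $\mathcal N(I)$ consist of the $J=L\times R\in\DZ$ that meet $I$ and satisfy $L\subset Q$ and $J_i=I_i$. Then $R\subset I'$ if $i=2$, and $I'\subset R$ if $i=3$. When $L^{(m)}=Q$, the areas of $R$ and $I'$ differ by the factor $2^m$. Put $S=R\cap I'$ and
\[
\gamma(I,J)=\frac{B_L(\one_R,\one_S)}{|S|},\qquad\rho(I)=\frac1{|I|}\sum_{J\in\mathcal N(I)}|\gamma(I,J)|^2|L||S| .
\]
For each $m$ the sets $L\times S$ tile $I$. We claim that $\rho$ is bounded, and that $\rho\in c_0$ under (C1). Decompose
\[
\gamma(I,J)=\frac{\la T\one_I,h_L\otimes\chi_S\ra}{(|L||S|)^{1/2}}
+\frac{\la T(\one_{Q^c}\otimes\one_{I'}),h_L\otimes\one_S\ra}{|L|^{1/2}|S|}
+\frac{B_L(\one_R-\one_{I'},\one_S)}{|S|}.
\]
The functions $h_L\otimes\chi_S$ are orthonormal and supported in $I$. So the first term contributes at most $|I|^{-1}\|\one_IT\one_I\|_2^2$ to $\rho(I)$.

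In the second term write $\one_{I'}=\one_S+\one_{I'\setminus S}$. Apply (K2) to the first part, and (K1) with \eqref{I3} to the second. Each interval $L\dotplus n_1\subset Q^c$ then contributes $O((m+1)N_1^{-1-\delta})$. So the term is $O((m+1)d(L)^{-\delta})$, with $d(L)$ taken relative to $Q$.

For fixed $m$ and $R$, the third term has $\|\cdot\|_{Q,m}$ norm $O((m+1)2^{-\eps m})$, by Lemma \ref{lem:B}(i) and \eqref{I3}. In view of \eqref{I4}, the last two terms contribute $O((m+1)^22^{-\eps m})$ to $\rho(I)$ in generation $m$. This proves that $\rho$ is bounded. Under (C1), the contribution of the first term is in $c_0$. So is that of the other two in each fixed generation, by \eqref{c0}. The claim follows.

\subsubsection*{Step 3: the sequence $\gamma$}
If $i=2$, then $\gamma(I,J)=\gamma_J$, and $\mathcal N(I)$ consists of all $J\subset I$ with $\ell(J_2)=\ell(I_2)$. Step 2 and \eqref{tail} give the assertions for $\C_2$.

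Let $i=3$, and fix $j$ and $\Omega$. Suppose that $J=L\times R\in\A^3_j$ lies in $\Omega$ and that $x'\in R$. Let $Q\supset L$ be the maximal dyadic interval in $\Omega_{x'}$. Let $I=I(Q,x')$ be the member of $\A^3_j$ with $I_1=Q$ and $x'\in I'$. Then $J\in\mathcal N(I)$. Put $G_J=\sum_{S\subset R}B_L(\one_R,h_S)h_S$, summed over $\D_{|L|}$, so that $\|G_J\|_2^2=\zeta_J^2|R|$. Expanding $\one_{I'}/|I'|-\one_R/|R|$ in these Haar functions gives
\[
|\gamma(I,J)-\gamma_J|=|\la G_J\ra_{I'}|\le M_\RR G_J(x'),
\]
with the strong maximal operator of the plane. Hence $|\gamma_J|^2\lesssim|\gamma(I,J)|^2+M_\RR G_J(x')^2$. Multiply by $|L|$, integrate over $x'\in R$ and sum over $J$. For any finite $\F\subset\DZ$ we obtain
\begin{align*}
\sum_{J\in\A^3_j\setminus\F,\,J\subset\Omega}|\gamma_J|^2|J|
&\lesssim\int\sum_Q|Q|\,\rho_\F(I(Q,x'))\,dx'+\sum_{J\in\A^3_j\setminus\F,\,J\subset\Omega}\zeta_J^2|J|\\
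&\le\Big(\sup_I\rho_\F(I)+\|\zeta\one_{\F^c}\|^2_{\C_3}\Big)|\Omega| .
\end{align*}
Here $Q$ runs over the maximal dyadic intervals of $\Omega_{x'}$, and $\rho_\F$ is $\rho$ with the terms $J\in\F$ omitted. Taking $\F$ empty gives $\gamma\in\C_3$. Under (C1) and (C2), \eqref{tail} and Step 1 give $\gamma\in\C^0_3$. This proves (R4) and Theorem \ref{thm:rep}. \qed

\section{Weighted boundedness and compactness}\label{sec:model}

We prove Theorem \ref{thm:model}. Fix $0<\kappa<\eps/2$ and put
\[
U^\pi f=\sum_{J\in\DZ}\beta^\pi_J\la f,u_J\ra v_J .
\]
Let $\mathbf S$, $\mathbf P_1$, $\mathbf P_2$ and $\mathbf\Pi$ be the sums of the $U^\pi$ over the shifts, the patterns of the first kind, those of the second kind and the full patterns. In Sections \ref{sec:S}--\ref{sec:Pi}, $w$ is any weight in $A_{2,\Z}$, and operator norms without a subscript are taken on $L^2$.

\subsection{Shifts}\label{sec:S}
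Let $U_s^\pi$ be the part of $U^\pi$ with $s(J)=s$. By Lemma \ref{lem:orth}(ii) and \eqref{bessel},
\begin{equation}\label{AS}
\|U^\pi_s\Delta_{s+l}\|+\|\Delta_{s+l}U^\pi_s\|\lesssim N^\kappa2^{-\kappa|l|}\|\beta^\pi\|_\infty .
\end{equation}
By (R1) this is summable over the shifts $\pi$.

\subsection{Partial paraproducts of the first kind}\label{sec:P1}
Here $u=u_1\otimes\chi$ and $v=v_1\otimes h$, where $u_1,v_1$ are $1$-differences. Let $U^\pi_a$ be the part of $U^\pi$ with $J\in\A^1_a$. The $\C_1$ norm is invariant under $J\mapsto J\dotplus(\nu,0)$. So \eqref{diff}, \eqref{emb1} and Bessel's inequality give
\[
|\la U^\pi_af,g\ra|\lesssim\|\beta^\pi\|_{\C_1}\|\tau^1_yf-f\|_2\|\tau^1_{\tilde y}g-g\|_2
\]
for certain $|y|,|\tilde y|\le N2^a$. By \eqref{Theta} and \eqref{transl},
\begin{equation}\label{AP1}
\|U^\pi_a\Theta^1_{a+l}\|+\|\Theta^1_{a+l}U^\pi_a\|\lesssim N^\kappa2^{-\kappa|l|}\|\beta^\pi\|_{\C_1}.
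\end{equation}

For the weighted bound we use \eqref{emb2}, as is done in the bi-parameter theory (cf.\ \cite{HPW}). Each of $u_1,v_1$ is a signed sum of at most two translates of $\chi$ or $h$. After reindexing $J$ so that $g$ is tested on $J$, we see that $|\la U^\pi_af,g\ra|$ is bounded by a multiple of a sum of at most two terms
\[
N_1^{-1-\eps}\int M^{(a)}f(x_1+\sigma n_12^a,x')\,G_a(x)\,dx,\qquad\sigma\in\{0,\pm1\}.
\]
Here, with $\phi\in\{\chi,h\}$,
\[
M^{(a)}f=\sup_{J\in\A^1_a}\la|f|\ra_J\one_J,\qquad G_a^2=\sum_{J\in\A^1_a}|\la g,\phi_{J_1}\otimes h_{J'}\ra|^2\frac{\one_J}{|J|}.
\]
The function $M^{(a)}f\le Mf$ is constant in $x_1$ on dyadic intervals of length $2^a$. So the sum over $n_1$ is $\lesssim\int(M_1Mf)G_a$. By (W2) and the planar square function estimate,
\[
\|G_a\|^2_{L^2(w^{-1})}\lesssim\sum_{|L|=2^a}|L|\int\la|g|\ra_L^2\la w^{-1}\ra_L\,dx'\le\|M_1g\|^2_{L^2(w^{-1})}.
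\]
Thus $\sum_\pi U^\pi_a$ is bounded on $L^2(w)$, uniformly in $a$, for every $w\in A_{2,\Z}$. By \eqref{AP1}, (W3) and Lemma \ref{lem:sum}, $\mathbf P_1$ is bounded on $L^2(w)$.

\subsection{Partial paraproducts of the second kind}\label{sec:P2}
Here $u=\chi\otimes u'$ and $v=h\otimes v'$. Summing over $n_3$ would average $f$ over rectangles that are too long in $x_3$ for Zygmund weights. We therefore also consider the operators in which the factor $\chi$ is replaced by
\[
\chi^*=N_3^{-1}\one_{[0,N_3)},
\]
and call their sum $\mathbf P_2^\sharp$. For patterns containing $\pi_-$, the same change is made in $v$. Note that $\chi^*=\chi$ when $n'=0$.

Split $u'$ into its $2$-difference and its $3$-difference. Fix $i\in\{2,3\}$ and keep only the $i$-difference. Let $U^\pi_j$ be the part of the resulting operator with $J\in\A^i_j$, formed with either $\chi$ or $\chi^*$.

By \eqref{diff}, there are $|y|\le N2^j$ and $\nu\in\{0,n',(0,n_3)\}$, independent of $J\in\A^i_j$, such that
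\[
|\la f,u_J\ra|\lesssim|J|^{1/2}\inf_{J\dotplus(0,\nu)}M_\RR(\tau^i_yf-f).
\]
Let $[\beta^\pi]$ be the largest of the $\C_2$ and $\C_3$ norms of the three sequences $J\mapsto\beta^\pi_{J\dotplus(0,-\nu)}$. By (R3), (R4) and Lemma \ref{lem:porous}, $[\beta^\pi]\lesssim(N_2N_3)^{-1-\eps}$. By \eqref{emb1},
\[
\sum_{J\in\A^i_j}|\beta^\pi_J|^2|\la f,u_J\ra|^2\lesssim[\beta^\pi]^2\|\tau^i_yf-f\|_2^2 .
\]
On the other side, $\la g,v_{L\times R}\ra=\la g^L,v'_R\ra$, and for each $L$ only one generation of $\D_{|L|}$ occurs. So $\sum_{J\in\A^i_j}|\la g,v_J\ra|^2\lesssim\|g\|_2^2$ by \eqref{bessel}. If $g$ is in the range of $P^i_{j+l}$, Lemma \ref{lem:orth}(i) gives the extra factor $N^{2\kappa}2^{-2\kappa|l|}$. With \eqref{Theta} and \eqref{transl}, we conclude that
\begin{equation}\label{AP2}
\|U^\pi_j\Theta^i_{j+l}\|+\|P^i_{j+l}U^\pi_j\|\lesssim N^\kappa2^{-\kappa|l|}[\beta^\pi].
\end{equation}

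We next show that the version of $\sum_\pi U^\pi_j$ with $\chi^*$ is bounded on $L^2(w)$, uniformly in $j$. Reindex $J$ so that $g$ is tested on $J$. The part with $n'\neq0$ is then dominated by boundedly many sums
\begin{equation}\label{Sig}
\sum_{J\in\A^i_j}|J|\,\la|\Theta^1_ag|\ra_J\sum_{n'\ne0}(N_2N_3)^{-1-\eps}|\alpha^{n'}_J|\,\la|f|\ra_{J(n')},\qquad2^a=\ell(J_1).
\end{equation}
Here the $\alpha^{n'}$ are uniformly porous, and $J(n')=J_1^*\times(J'\dotplus(\sigma_2n_2,\sigma_3n_3))$ with fixed $\sigma_2,\sigma_3\in\{0,\pm1\}$. The interval $J_1^*$ has the same left endpoint as $J_1$ and length $N_3\ell(J_1)$.

Let $F\ge0$. The mean of $\la F\ra_{J(n')}$ over a block $N_2\simeq2^{k_2}$, $N_3\simeq2^{k_3}$ is at most a constant times the average of $F$ over a rectangle containing $J$ with sides comparable to
\[
2^{k_3}\ell(J_1),\qquad2^{|\sigma_2|k_2}\ell(J_2),\qquad2^{|\sigma_3|k_3}\ell(J_3).
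\]
The third number is at most the product of the first two. Hence $\sum_{n'}(N_2N_3)^{-1-\eps}\la F\ra_{J(n')}\lesssim\inf_JMF$. Choose $r\in(1,2)$ with $w\in A_{2/r,\Z}$. By H\"older's inequality, the inner sum in \eqref{Sig} is
\[
\lesssim\bar\alpha_J\inf_J(M|f|^r)^{1/r},\qquad\bar\alpha_J=\Big(\sum_{n'\neq0}(N_2N_3)^{-1-\eps}|\alpha^{n'}_J|^{r'}\Big)^{1/r'}.
\]
Since $r'>2$ and the $\alpha^{n'}$ are uniformly bounded, Jensen's inequality shows that $\bar\alpha$ is porous. So $\bar\alpha\in\C_i$. For each $a$, a given point lies in exactly one $J\in\A^i_j$ with $\ell(J_1)=2^a$. Thus, by \eqref{emb2} and \eqref{res}, the sum \eqref{Sig} is
\[
\lesssim\int(M|f|^r)^{1/r}\Big(\sum_a(M\Theta^1_ag)^2\Big)^{1/2}\lesssim\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}.
\]
The terms with $n'=0$ obey the same estimate, with $\beta^\pi\in\C_i$ in place of $\bar\alpha$. By \eqref{AP2}, (W3) and Lemma \ref{lem:sum}, $\mathbf P^\sharp_2$ is bounded on $L^2(w)$.

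\subsection{Full paraproducts}\label{sec:Pi}
These operators were studied in \cite{ALM}; we include the short proof of what we need. Up to transposition there are two cases. If $u=\chi\otimes\chi$ and $v=h\otimes h$, then \eqref{emb2} gives
\[
|\la U^\pi f,g\ra|\lesssim\|\beta^\pi\|_\C\int Mf\,\Big(\sum_J|\la g,h_J\ra|^2\frac{\one_J}{|J|}\Big)^{1/2}.
\]
If $u=\chi\otimes h$ and $v=h\otimes\chi$, choose $i\in\{2,3\}$ such that the planar function $h$ has mean zero in $x_i$. By \eqref{Theta}, $\la f,u_J\ra=\la\Theta^i_jf,u_J\ra$ and $\la g,v_J\ra=\la\Theta^1_ag,v_J\ra$ for $J\in\A^1_a\cap\A^i_j$. Since $(a,j)$ determines the scale, \eqref{emb2} gives
\[
|\la U^\pi f,g\ra|\lesssim\|\beta^\pi\|_\C\int\Big(\sum_j(M\Theta^i_jf)^2\Big)^{1/2}\Big(\sum_a(M\Theta^1_ag)^2\Big)^{1/2}.
\]
In both cases \eqref{LP} and \eqref{res} yield
\begin{equation}\label{APi}
\|U^\pi\|_{L^2(w)}\lesssim\|\beta^\pi\|_\C .
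\end{equation}

\subsection{Proof of Theorem \ref{thm:model}}\label{sec:conc}

\subsubsection*{Step 1: the space $L^2$}
By \eqref{AS}, \eqref{AP1}, \eqref{AP2}, \eqref{APi} and Lemma \ref{lem:sum}, $\|U^\pi\|$ is at most $CN^\kappa$ times $\|\beta^\pi\|_\infty$, $\|\beta^\pi\|_{\C_1}$, $[\beta^\pi]$ or $\|\beta^\pi\|_\C$, according to the type of $\pi$. Hence $\sum_\pi\|U^\pi\|<\infty$. These bounds depend only on the moduli of the coefficients, so \eqref{rep} converges absolutely and
\[
T=\mathbf S+\mathbf P_1+\mathbf P_2+\mathbf\Pi\quad\text{on }L^2 .
\]
Suppose that the representation is compact. The same bounds, applied to $\beta^\pi\one_{\F^c}$ and combined with Lemma \ref{lem:porous}, show that each $U^\pi$ is a norm limit of finite rank operators. So $T$ is compact on $L^2$.

\subsubsection*{Step 2: a single scale}
We claim that $\sup_s\|T_s\|_{L^2(w)}<\infty$ for $w\in A_{2,\B}$. By \eqref{Ts} and \eqref{decay},
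\[
|T_sf|\lesssim\sum_{k_1,k_2,k_3\ge0}2^{-\eps|k|}\lambda_k^{-\theta'}A_k|f|,\qquad\lambda_k=\max\{1,2^{k_3-k_1-k_2}\}.
\]
Here $A_k$ averages over the centred rectangle with sides $2^{k_i+2}\ell(J_i)$, where $s(J)=s$. If $\B=\RR$, the $A_k$ are uniformly bounded on $L^2(w)$. If $\B=\Z$, we interpolate as in \cite{HLMV}. Choose $r>1$ with $w^r\in A_{2,\Z}$. Since $A_k|f|\lesssim\lambda_kMf$ and $A_k$ is a contraction on $L^2$, (W5) gives $\|A_k\|_{L^2(w)}\lesssim\lambda_k^{1/r}$. By admissibility we may take $\theta'=1/r$, and the claim follows.

\subsubsection*{Step 3: weighted boundedness}
Put $\mathbf S^\sharp=\mathbf S+\mathbf P_2-\mathbf P_2^\sharp$. The function $\chi-\chi^*$ is an average of $1$-differences of length at most $N_3$. So the terms of $\mathbf P_2-\mathbf P_2^\sharp$ satisfy \eqref{AS}, with $\|\beta^\pi\|_\infty\lesssim(N_2N_3)^{-1-\eps}$. Hence the parts $\mathbf S_s^\sharp$ of scale $s$ satisfy the first hypothesis of Lemma \ref{lem:sum}. On the other hand,
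\[
\mathbf S^\sharp_s=T_s-(\mathbf P_1+\mathbf P_2^\sharp+\mathbf\Pi)_s .
\]
The estimates of Sections \ref{sec:P1}--\ref{sec:Pi} persist when the coefficients are restricted to one scale. With Step 2, they show that $\mathbf S^\sharp_s$ is uniformly bounded on $L^2(w)$ for every $w\in A_{2,\B}$. By (W3) and Lemma \ref{lem:sum}, $\mathbf S^\sharp$ is bounded on these spaces, and so is $T=\mathbf S^\sharp+\mathbf P_1+\mathbf P^\sharp_2+\mathbf\Pi$. All constants depend on $w$ only through a bound for its characteristic. Now apply (W4).

\subsubsection*{Step 4: weighted compactness}
This is the extrapolation of compactness of \cite{COY,HL,CCL}, in a form with a short proof. Let $w\in A_{p,\B}$. For small $\eta>0$ define $p_0$ and $w_0$ by $\frac1p=\frac{1-\eta}{p_0}+\frac\eta2$ and $w^{1/p}=w_0^{(1-\eta)/p_0}$. Then $w_0$ and $w_0^{1-p_0'}$ are powers of $w$ and $w^{1-p'}$ whose exponents tend to $1$ as $\eta\to0$. By (W3), $w_0\in A_{p_0,\B}$ for small $\eta$.

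Let $\mathbb E_k$ average over the rectangles of scale $(-k,-k)$ inside $[-2^k,2^k)^3$ and vanish outside that cube. These operators have finite rank, are dominated by $M$, and tend strongly to the identity on $L^2$. If $T$ is compact on $L^2$, then $T-\mathbb E_kT$ tends to zero in norm on $L^2$ and stays bounded on $L^{p_0}(w_0)$. By (W5) it tends to zero in norm on $L^p(w)$. \qed

\section{Necessity of the $T1$ conditions}\label{sec:nec}

\subsection{Proof of Theorem \ref{thm:loc}}
By Sections \ref{sec:off} and \ref{sec:first}, (B1) alone implies (R1)--(R3), and (C1) implies their compact forms. Let $\mathbf P_2^\circ$ be the sum of the $U^\pi$ over $\pi=\pi_+\otimes\pi'$ with $n'\ne0$. By Step 1 of Section \ref{sec:conc}, the operators $\mathbf S$, $\mathbf P_1$ and $\mathbf P^\circ_2$ are bounded on $L^2$, and compact under (C1).

Let $\tilde B_L$ be the form $B_L$ associated with $T^*$. For $m\ge1$ and a planar pattern $\pi'=(\varphi,\psi;u,v)$ with $n'\ne0$, define
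\[
\la W_{m,\pi'}f,g\ra=\sum_{Q\times R\in\DZ}\ \sum_{L^{(m)}=Q}|L|^{1/2}\la h_Q\ra_L\,\tilde B_L(\varphi_R,\psi_R)\la g^Q,u_R\ra\la f^L,v_R\ra .
\]
Here $|L|^{1/2}|\la h_Q\ra_L|=2^{-m/2}$. Apply the Cauchy--Schwarz inequality in $L$ and then in $Q\times R$. Lemma \ref{lem:orth}(i), and Lemma \ref{lem:B}(ii) with $t=|Q|$, give
\[
\|W_{m,\pi'}\|\lesssim N^{2\kappa}\sup_{Q\times R\in\DZ}\|\tilde B_L(\varphi_R,\psi_R)\|_{Q,m}\lesssim2^{-\eps m}N^{2\kappa}(N_2N_3)^{-1-\eps}.
\]
So $W=\sum_{m,\pi'}W_{m,\pi'}$ converges in norm. Under (C1), the sequence inside the supremum is in $c_0$ by \eqref{c0}, and truncation shows that $W$ is compact. We set
\[
V=\mathbf S+\mathbf P_1+\mathbf P^\circ_2+W .
\]

Let $f=\one_\Omega$ and $g=h_J$ with $J\subset\Omega$. If one of $F,G$ is a planar Haar function, the identities \eqref{one} for the generations of any grid $\D_t$ sum to $B(F,G)$, and only finitely many generations contribute. We call this the expansion of $B(F,G)$ in $\D_t$. Using it to sum the terms of \eqref{rep} with $\pi_1=\pi_\pm$, we get
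\begin{equation}\label{split}
\la Tf,g\ra=\la(\mathbf S+\mathbf P_1)f,g\ra+|J_1|^{1/2}B_{J_1}(\la f\ra_{J_1},h_{J'})+\sum_{L\subsetneq J_1}|L|^{1/2}\la h_{J_1}\ra_L\tilde B_L(h_{J'},f^L).
\end{equation}
The last sum is finite. Now expand all the planar forms in \eqref{split} in the single grid $\D_{|J_1|}$, which Lemma \ref{lem:B}(ii) permits. The patterns with $n'\ne0$ produce exactly $\la\mathbf P_2^\circ f,g\ra+\la Wf,g\ra$.

In a pattern with offset zero, $h_{J'}$ is paired with a Haar function on $R$ or with $\chi_R$, where $R\in\D_{|J_1|}$. This pairing vanishes unless $R\subset J'$. On $J'$ we have $\la f\ra_{J_1}=1$ and $f^L=0$ for $L\subset J_1$, because $J\subset\Omega$. Hence the only surviving term comes from the pattern $\pi_+$ in the expansion of $B_{J_1}$. It equals $|J_1|^{1/2}B_{J_1}(1,h_{J'})=\la T1,h_J\ra$. Therefore $\la Tf,g\ra=\la Vf,g\ra+\la T1,h_J\ra$. \qed

\subsection{Proof of Theorems \ref{thm:cpt} and \ref{thm:bdd}}
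All the sufficiency statements follow from Theorems \ref{thm:rep} and \ref{thm:model}.

If $T$ is bounded on $L^2$, then (B1) is obvious. For a finite set $\F\subset\DZ$ let $P_\F$ be the projection onto the span of $\{h_J:J\in\F\}$. By Theorem \ref{thm:loc} and Bessel's inequality,
\begin{equation}\label{last}
\sum_{J\subset\Omega,\,J\notin\F}|\la T1,h_J\ra|^2\le\|(\mathrm{Id}-P_\F)(T-V)\|^2\,|\Omega| .
\end{equation}
Taking $\F$ empty gives $T1\in\BMO$.

Suppose that $T$ is compact on $L^2$. The functions $|J|^{-1/2}\one_J$ tend weakly to zero as $J$ leaves every finite subset of $\DZ$. This gives (C1), and hence \eqref{WC}. Then $T-V$ is compact, so the operator norm in \eqref{last} tends to zero as $\F\uparrow\DZ$. Thus $T1\in\CMO$.

The same arguments apply to $T^*$. The statements about the pair $T,T_1$ follow, because (B3) and (C3) for either operator are (B2) and (C2) for the other. \qed

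\end{document}
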